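# Nodal Auxiliary Space Preconditioners for Edge and Facet Virtual Elements on Arbitrarily Cut Meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a preconditioner for the lowest order edge and facet virtual elements on meshes obtained by cutting a simplicial background mesh, in two and three dimensions. It combines vertex patch solves with nodal problems on the background mesh. We prove that its condition number is bounded independently of the mesh size and of the position of the cuts, although cells may be arbitrarily thin or small. For one interface the standard stabilized method is left unchanged and the cost is linear. Intersecting interfaces are handled by one additional block. We also show that the pointwise smoother of the Hiptmair–Xu preconditioner fails in three dimensions, already for one planar cut.

## 1. Introduction

Virtual elements allow a mesh to be fitted to an interface simply by cutting the cells that the interface crosses. This produces slabs, needles and tiny cells, and the resulting linear systems can be arbitrarily ill-conditioned. The approach is therefore only useful at scale if there is a solver that is insensitive to the cuts.

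Boon and Nilsson [7] extended the Hiptmair–Xu preconditioner [15] to edge and facet virtual elements, with such meshes as their motivation. They proved robustness on shape-regular meshes and observed it numerically on two-dimensional cut meshes. They left open the behavior in three dimensions, the theory on degenerate meshes, and the construction of a scalable solver.

Related solvers have also been tested numerically. Cao, Chen and Guo [9] combine the Hiptmair–Xu preconditioner with a block smoother near the interface for immersed virtual elements. Badia and Manyer [3] use patch smoothers and auxiliary spaces for stabilized unfitted finite elements, and leave the analysis open. Proofs of robustness are available for $H^1$ problems, see [13, 19]. We know of none for edge or facet virtual elements on cut meshes.

Our contributions are the following.

- We prove a regular decomposition into nodal and local components that is stable for every position of the cuts (Theorem 3.7).
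- We obtain uniform preconditioners for the $H(\mathrm{curl})$ and $H(\mathrm{div})$ problems (Theorem 4.1) and for the Darcy problem (Corollary 4.3). The interface need not be resolved by the mesh. The nodal problems are posed on the background mesh, which allows linear cost.
- We show that, in the three-dimensional version of the aspect ratio test of [7], the diagonal smoother gives a condition number of order at least $1/\varepsilon$ for a layer of relative thickness $\varepsilon$ (Theorem 5.1).

The proof has two main ingredients. The first is a commuting lifting of the degrees of freedom that is bounded in the maximum norm on every cut simplex. Virtual triangulations with the maximum angle condition serve a similar purpose in two dimensions [8], but they need not exist in three [9, 14]. We use no such condition. The second is a pointwise bound for potentials of piecewise polynomial forms, valid away from the mesh vertices for cells of any shape. Together with a partition of unity that is constant near the vertices, it replaces the interpolation estimates of the classical proof.

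Section 2 fixes the setting. Section 3 proves the decomposition, and Section 4 derives the preconditioners. Section 5 contains the lower bound and Section 6 concludes.

## 2. Preliminaries and notation

### 2.1. Continuous function spaces

Let $\Omega\subset\mathbb R^n$, $n\in\{2,3\}$, be a bounded polytope whose boundary is locally a Lipschitz graph. We use differential forms and their vector proxies. The facet problem has degree $k=n-1$ and $d=\operatorname{div}$. The edge problem has $k=1$, $n=3$ and $d=\operatorname{curl}$. The planar edge problem is a rotation of the planar facet problem.

The boundary conditions are either natural or essential on all of $\partial\Omega$. The space $H\Lambda^k$ consists of the $L^2$ forms $\psi$ with $d\psi\in L^2$, with zero trace in the essential case. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the $L^2$ and $H^1$ norms.

**Lemma 2.1** (Continuous regular decomposition [11, §4]). *Every $\psi\in H\Lambda^k$ can be written as $\psi=\Psi+d\Phi$, where $\Psi$ and $\Phi$ have components in $H^1$ (in $H^1_0$ in the essential case) and*
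$$\|\Psi\|+\|\Phi\|_1\lesssim\|\psi\|,\qquad \|\Psi\|_1\lesssim\|\psi\|+\|d\psi\|.$$

Indeed, [11] gives $\psi=d\mathsf R\psi+\mathsf Rd\psi+\mathsf K\psi$ with $\mathsf R$ of order $-1$ and $\mathsf K$ smoothing, for both boundary conditions. Take $\Phi=\mathsf R\psi$.

### 2.2. Cut meshes

Let $\mathcal T_0$ be a conforming simplicial mesh of $\Omega$. Its simplices have diameter at most $h\le1$ and contain balls of radius $c_0h$. **All hidden constants depend only on $\Omega$ and $c_0$.**

For a vertex $z$, let $\lambda_z$ be its hat function and $\Omega_z$ the support of $\lambda_z$. Let $U^k$ be the Whitney forms on $\mathcal T_0$, with canonical interpolant $I_0$. Let $W^k$ be the *nodal space* of $k$-forms with continuous piecewise affine components. In the essential case, forms in $U^k$ have zero trace and forms in $W^k$ vanish on $\partial\Omega$.

Let $\varphi_1,\dots,\varphi_L$ be arbitrary continuous functions, affine on each simplex of $\mathcal T_0$. A function *cuts* a simplex if it takes both signs on it. The mesh $\mathcal T_h$ is obtained by splitting each simplex along the zero sets of the functions that cut it.

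A cell of $\mathcal T_h$ is *ordinary* if its background simplex is cut at most once, and *exceptional* otherwise. For $L=1$ all cells are ordinary. A $k$-*face* is a mesh entity of dimension $k$. Its measure is $|\sigma|$ and its centroid is $x_\sigma$. The diameter of a cell $K$ is $h_K$.

### 2.3. Virtual element spaces of lowest order

A virtual $k$-form of lowest order is determined by its integrals $v_\sigma$ over the oriented $k$-faces [4, 7]. We identify the space $V^k$ with these families of numbers, where $v_\sigma=0$ on $\partial\Omega$ in the essential case. Then $d$ is the coboundary operator. We put
$$(I\eta)_\sigma=\int_\sigma\eta,\qquad |v|_{\infty,K}=\max_{\sigma\subset K}\frac{|v_\sigma|}{|\sigma|}.$$

The mean of $v$ over $K$ is computed from the degrees of freedom. It is $\Pi_Kv=v_K/|K|$ for $k=n$, and otherwise
$$\Pi_Kv=\frac1{|K|}\sum_{F\subset K}v_F\,(x_F-x_K)\qquad(k=n-1),\tag{2.1}$$
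$$\Pi_Kv=\frac1{2|K|}\sum_{F\subset K}(x_F-x_K)\times b_F,\qquad b_F=\sum_{E\subset F}v_E\,(x_E-x_F)\qquad(k=1,\ n=3).\tag{2.2}$$
Here facets $F$ are oriented outward, and edges $E$ counterclockwise around $F$.

On an ordinary cell we use the stabilized product
$$\|v\|_{h,K}^2=|K|\,|\Pi_Kv|^2+\sum_{\sigma\subset K}s_{K,\sigma}\Big(\frac{v_\sigma}{|\sigma|}-\Pi_Kv\cdot u_\sigma\Big)^2,\tag{2.3}$$
where $u_\sigma$ is the unit normal or tangent of $\sigma$. The sum is absent for $k=n$. We cover two standard choices:

- **(V)** the volume-scaled "dofi-dofi" stabilization $s_{K,\sigma}=|K|$ (cf. [5]), for the edge and facet problems;
- **(T)** the trace stabilization $s_{K,\sigma}=h_K|\sigma|$ (cf. [6]), for the facet problem.

On an exceptional cell we use $\|v\|_{h,K}=\|\mathcal Ev\|_{L^2(K)}$, where $\mathcal E$ is the computable lifting of Section 3.1. We set $\|v\|_h^2=\sum_K\|v\|_{h,K}^2$.

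### 2.4. Model problem

We precondition the operator $A$ on $V^k$ associated with
$$a(v,v)=\tau\|v\|_h^2+\|dv\|_h^2,\qquad 1\le\tau\le h^{-2}.\tag{2.4}$$
The projection problems of [7] correspond to $\tau=1$.

## 3. Regular decomposition on cut meshes

### 3.1. A commuting lifting

We first triangulate the ordinary cells. Uncut simplices are kept. Let $K=T\cap\{\varphi\ge0\}$ be a part of a simplex cut by $\varphi$; the other part is treated by replacing $\varphi$ with $-\varphi$.

Let $q_1,\dots,q_\ell$ be the vertices of $T$ where $\varphi>0$, and $r_1,\dots,r_{n+1-\ell}$ the others. Order each list by decreasing $|\varphi|$, breaking ties by a global numbering. Put $p_{i0}=q_i$, $t_{i0}=0$ and
$$t_{ij}=\frac{\varphi(q_i)}{\varphi(q_i)+|\varphi(r_j)|},\qquad p_{ij}=(1-t_{ij})q_i+t_{ij}r_j .$$
Then $t_{ij}$ is nonincreasing in $i$ and nondecreasing in $j$.

We use the *staircase triangulation* of $K$. Its simplices are spanned by the points $p_{ij}$ along the monotone lattice paths from $(1,0)$ to $(\ell,n+1-\ell)$. Simplices of zero volume are discarded. This splits a quadrilateral into two triangles, a prism into three tetrahedra and a pyramid into two. It adds no vertices and, for $n=3$, no interior edges. The diagonal of a quadrilateral face does not depend on the cell from which it is seen, so these triangulations match.

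The remaining faces of dimension at least two belong only to exceptional cells. We triangulate them, in order of increasing dimension, by coning from their centroids. Call the resulting triangulation $\mathcal S_h$.

The next construction is the discrete harmonic extension of Christiansen [10].

**Lemma 3.1** (Lifting). *For $k\ge1$ there is a linear map $\mathcal E$ from $V^k$ to the Whitney forms on $\mathcal S_h$ such that:*

1. *the trace of $\mathcal Ev$ on each $k$-face $\sigma$ is the constant $v_\sigma/|\sigma|$;*
2. *$d\mathcal E=\mathcal Ed$;*
3. *the trace of $\mathcal Ev$ on any face depends only on the degrees of freedom in that face;*
4. *$\mathcal EIw=w$ on each cell, for every Whitney form $w$ of its background simplex.*

*Proof.* We proceed by decreasing degree and increasing dimension of the face $\rho$. If $\dim\rho=k$, use property 1. If $\dim\rho>k$, take the Whitney form on $\rho$ of least $L^2$ norm that has the trace already defined on $\partial\rho$ and the derivative $\mathcal Edv$. Such a form exists because the Whitney complex with zero traces on $\rho$ is exact, apart from the integral condition in top degree. That condition holds by the definition of $dv$.

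For property 4, by induction $w$ satisfies the constraints. Any competitor differs from $w$ by $d\eta$ with $\eta$ of zero trace. Since $w$ is coclosed on $\rho$, it is orthogonal to $d\eta$ and hence is the minimizer. ∎

For nodal values $p$ on an ordinary cell, let $\mathcal Ep$ be the piecewise affine interpolant. Then $\mathcal Edp=d\mathcal Ep$ as well.

### 3.2. Geometry of a cut simplex

We call the $n$ facets of an ordinary cell $K$ through $q_1$ its *corner facets*. For an uncut simplex, $q_1$ is any vertex. Their normals are those of $n$ facets of $T$, so they are uniformly linearly independent.

If $K$ is not a simplex, then $\ell\ge2$ and $K$ has two further facets. One of them, $F_a$, lies in the facet of $T$ opposite to $q_1$. The other, $F_b$, lies in $\{\varphi=0\}$. Let $e_*$ be the cochain equal to one on the $(n-2)$-face $\sigma_*=F_a\cap F_b$ and zero elsewhere. Put
$$\zeta=\mathcal Ee_*,\qquad \mu=\min(|F_a|,|F_b|).$$

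**Lemma 3.2.** *Let $K$ be an ordinary cell.*

1. *For all nodal values $p$, $\|\nabla\mathcal Ep\|_{L^\infty(K)}\lesssim|dp|_{\infty,K}$.*
2. *Each corner facet $F$ satisfies $|K|\le h_K|F|$.*
3. *If $K$ is not a simplex, then $|K|\gtrsim h\mu$ and*
$$\|d\zeta\|_{L^\infty(K)}\lesssim\frac1\mu,\qquad\|d\zeta\|_{L^2(K)}^2\lesssim\frac h\mu,\qquad \|\zeta\|_{L^\infty(K)}\lesssim\frac h\mu\quad(\text{the last for }n=3).$$

*Proof.* (1) Each step of a lattice path is an edge of $K$. The step from $p_{i,j-1}$ to $p_{ij}$ raises the barycentric coordinate of $r_j$ from zero to $t_{ij}$. Its length is at most $2ht_{ij}$, because $t_{i,j-1}\le t_{ij}$. Similarly, the step from $p_{i-1,j}$ to $p_{ij}$ raises the coordinate of $q_i$ from zero to $1-t_{ij}$, and has length at most $2h(1-t_{ij})$.

In barycentric coordinates, the normalized steps thus form a bounded triangular matrix with diagonal bounded below. They are uniformly independent, which proves (1). It also follows that $|S|/|T|$ is the product of the coordinate increments along the path of $S$.

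(2) Let $F$ be opposite to the vertex $u$ of $T$. Moving a point in the direction $q_1-u$ does not decrease $\varphi$. Hence $K$ projects into $F$ along this direction, with fibers of length at most $h_K$.

(3) Exactly two simplices contain $\sigma_*$. The table lists them with their relative volumes. Its last column gives upper bounds, up to constants, for $|F_a|/h^{n-1}$ and $|F_b|/h^{n-1}$. The bounds for $F_b$ follow from the step lengths above.

| Case | First simplex | Second simplex | Bounds for $F_a$; $F_b$ |
|---|---|---|---|
| $n=2$ | $[q_1,q_2,p_{21}]$: $t_{21}$ | $[q_1,p_{11},p_{21}]$: $t_{11}(1-t_{21})$ | $t_{21}$; $1-t_{21}$ |
| $n=3,\ \ell=3$ | $[q_1,q_2,p_{21},p_{31}]$: $t_{21}(1-t_{31})$ | $[q_1,p_{11},p_{21},p_{31}]$: $t_{11}(1-t_{21})(1-t_{31})$ | $t_{21}$; $(1-t_{21})(1-t_{31})$ |
| $n=3,\ \ell=2$ | $[q_1,q_2,p_{21},p_{22}]$: $t_{21}t_{22}$ | $[q_1,p_{11},p_{21},p_{22}]$: $t_{11}(1-t_{21})t_{22}$ | $t_{21}t_{22}$; $1-t_{21}$ |

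Recall that $t_{31}\le t_{21}\le t_{11}$ and $t_{21}\le t_{22}$. If $t_{21}\le\frac12$, both volumes are at least a quarter of the first bound. If $t_{21}>\frac12$, both are at least a quarter of the second. Thus both simplices satisfy
$$|S|\gtrsim h\mu.\tag{3.1}$$

On any simplex $S$ of diameter at most $h$, the derivative of a Whitney basis form of degree $n-2$ is $O(h/|S|)$. For $n=3$ the form itself is $O(h^2/|S|)$. The Whitney coefficients of $\zeta$ are at most one in modulus, as we check next. So (3.1) gives the claims on these two simplices.

For $n=2$, $\zeta$ is a hat function and there is no other simplex. For $n=3$, $\zeta$ has zero trace on the corner facets. Its only nonzero coefficients are therefore on $\sigma_*$ and, if one of $F_a,F_b$ is a quadrilateral, on its diagonal. In that case the quadrilateral is the union of the bases of two tetrahedra with apex $q_1$: one tetrahedron $S$ from the table, and the third tetrahedron $S'$.

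The normal component of $d\zeta$ is constant on the quadrilateral. Hence the coefficient of the diagonal has modulus $\theta=|S'|/(|S|+|S'|)$. This is the only nonzero coefficient on $S'$. Since $\theta^2/|S'|\le\theta/|S'|\le1/|S|$, the claims hold on $S'$ too. ∎

**Lemma 3.3** (Boundedness of the lifting). *For every ordinary cell $K$ and $1\le k\le n$,*
$$\|\mathcal Ev\|_{L^\infty(K)}+|\Pi_Kv|\lesssim|v|_{\infty,K}+h|dv|_{\infty,K}.$$

*Proof.* The case $k=n$ is trivial. Below, the terms containing $\gamma$ are omitted if $K$ is a simplex.

*Facets.* Let $\delta=(dv)_K/|K|$. Let $c$ be the constant field with the same fluxes as $v$ through the corner facets, and put $w=c+\delta(x-q_1)/n$. The cochain $v-Iw$ is closed and vanishes on the corner facets. Hence
$$v=Iw+\gamma\,de_*,\qquad \mathcal Ev=w+\gamma\,d\zeta\tag{3.2}$$
for some number $\gamma$. If $F_0$ is the smaller of $F_a$ and $F_b$, then
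$$|c|\lesssim\max_{F\text{ corner}}\frac{|v_F|}{|F|},\qquad|\gamma|\lesssim\mu\Big(\frac{|v_{F_0}|}{|F_0|}+|c|+h|\delta|\Big).\tag{3.3}$$
Lemma 3.2(3) now bounds $\mathcal Ev$. The normal traces and the divergence of $\mathcal Ev$ are constant, so integration by parts shows that (2.1) is the mean of $\mathcal Ev$. This bounds $\Pi_Kv$.

*Edges, $n=3$.* Applying (3.2) to the closed cochain $dv$ gives $dv=Ic+\gamma\,de_*$ with $|c|+|\gamma|/\mu\lesssim|dv|_{\infty,K}$. Put $w=\frac12c\times(x-q_1)$. Then $v-Iw-\gamma e_*$ is closed, so it equals $dp$ for some $p$. Since $1/|\sigma_*|\le\|\zeta\|_{L^\infty(K)}\lesssim h/\mu$, we have
$$|dp|_{\infty,K}\lesssim|v|_{\infty,K}+h|dv|_{\infty,K}.$$
Lemma 3.2 then bounds $\psi:=\mathcal Ev=w+\gamma\zeta+\nabla\mathcal Ep$.

To bound $\Pi_Kv$, fix a unit vector $u$. The field $\psi$ has constant tangential components on edges and constant normal curl on facets. Stokes' theorem therefore gives
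$$u\cdot b_F=\int_F(u\times\psi)\cdot u_F .$$
So the numbers $u\cdot b_F$ form the facet cochain $y=I(u\times\psi)$. As $\operatorname{div}(u\times\psi)=-u\cdot\operatorname{curl}\psi$, we get $|y|_{\infty,K}\le\|\psi\|_{L^\infty(K)}$ and $|dy|_{\infty,K}\le\|\mathcal Edv\|_{L^\infty(K)}$. The facet case, applied to $dv$ and to $y$, yields
$$\frac1{|K|}\Big|\sum_F(u\cdot b_F)(x_F-x_K)\Big|=|\Pi_Ky|\lesssim|v|_{\infty,K}+h|dv|_{\infty,K}.$$
Taking the three coordinate vectors for $u$ bounds (2.2). ∎

### 3.3. Comparison with a diagonal norm

On an ordinary cell, put $m_{K,\sigma}=\min(|K|,s_{K,\sigma})$ for $k<n$ and $m_{K,K}=|K|$. Define
$$[\![v]\!]_K^2=\sum_{\sigma\subset K}m_{K,\sigma}\Big(\frac{v_\sigma}{|\sigma|}\Big)^2 .$$
Since $m_{K,\sigma}\le|K|$ and $K$ has boundedly many faces,
$$[\![I\eta]\!]_K\lesssim|K|^{1/2}\|\eta\|_{L^\infty(K)}.\tag{3.4}$$

**Lemma 3.4.** *Let $K$ be ordinary. For (V) in all degrees $k\ge1$, and for (T) in degrees $n-1$ and $n$,*
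$$[\![v]\!]_K\lesssim\|v\|_{h,K},\qquad\|v\|_{h,K}+\|\mathcal Ev\|_{L^2(K)}\lesssim[\![v]\!]_K+h[\![dv]\!]_K .$$

*Proof.* The first inequality is the triangle inequality in (2.3). For (V) we have $[\![v]\!]_K\eqsim|K|^{1/2}|v|_{\infty,K}$, so the second follows from Lemma 3.3.

Consider (T) with $k=n-1$. Use (3.2) and set
$$Q^2=|K|(|c|^2+h^2\delta^2)+h\gamma^2/\mu .$$
By Lemma 3.2(2), corner facets have weight $|K|$. If $K$ is not a simplex, it contains the edge $q_1q_2$, so $h_K\eqsim h$. Lemma 3.2 then shows that every facet has $|F|\gtrsim\mu$ and $m_{K,F}\gtrsim h\mu$. Hence (3.3) gives $Q\lesssim[\![v]\!]_K+h[\![dv]\!]_K$. By Lemma 3.2(3),
$$|K|^{1/2}|\Pi_Kv|\le\|\mathcal Ev\|_{L^2(K)}\lesssim Q.$$

It remains to bound the stabilization. By convexity, the width of $K$ normal to a facet $F$ is at most $\min(h,n|K|/|F|)$. For $Iw$, the bracket in (2.3) equals $\delta(x_F-x_K)\cdot u_F/n$, so the stabilization is $O(h^2|K|\delta^2)$. For $de_*$ we have $\Pi_Kde_*=\pm(x_{F_a}-x_{F_b})/|K|$. The bracket is thus at most $(n+1)/|F|$ in modulus, and the stabilization is $O(h/\mu)$. Therefore $\|v\|_{h,K}\lesssim Q$. ∎

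We record two consequences. First,
$$\tau\|\mathcal Ev\|^2+\|d\mathcal Ev\|^2\lesssim a(v,v),\qquad v\in V^k.\tag{3.5}$$
Second, by (3.4) and the equivalence of norms on background simplices,
$$a(Iw,Iw)\lesssim\tau\|w\|^2+\|dw\|^2,\qquad w\in U^k.\tag{3.6}$$
Both use $\tau h^2\le1$. On exceptional cells they hold by the definition of the norm and Lemma 3.1(4).

### 3.4. Potentials away from the mesh vertices

We use de Rham's regularization, adapted to the boundary as in [12]. There are a smooth vector field $\nu$ and numbers $r,t_0>0$ such that the maps
$$X_{t,y}(x)=x+t(\nu(x)+ry),\qquad0<t\le t_0,\quad|y|\le1,$$
send $\overline\Omega$ into $\Omega$. In the essential case we choose $\nu$ so that they send $\partial\Omega$ outside $\overline\Omega$ instead, and we extend forms by zero. Both choices are provided by [12].

Fix $s\eqsim h$ with $s\le t_0$ and $|X_{s,y}(x)-x|\le h/2$. Let $\varrho\ge0$ be smooth, supported in the unit ball, with integral one. Define
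$$G\eta=\int\varrho(y)X_{s,y}^*\eta\,dy,\qquad R\eta=-\int\varrho(y)\int_0^sX_{t,y}^*\big(\iota_{\nu(x)+ry}\eta\big)\,dt\,dy,$$
where the contraction is with the velocity $\partial_tX_{t,y}(x)$. Cartan's formula and density give
$$dG=Gd,\qquad\eta=G\eta+dR\eta+Rd\eta,\qquad\eta\in H\Lambda^k.\tag{3.7}$$
Let $B_x=\Omega\cap B(x,h/2)$. The substitution $x'=X_{t,y}(x)$ yields
$$|G\eta(x)|\lesssim h^{-n/2}\|\eta\|_{L^2(B_x)},\qquad|\nabla G\eta(x)|\lesssim h^{-n/2}\|\eta\|_{H^1(B_x)},\qquad|R\eta(x)|\lesssim\int_{B_x}\frac{|\eta(x')|}{|x-x'|^{n-1}}dx'.\tag{3.8}$$
The form $G\eta$ is smooth. If $\eta$ is bounded, then $R\eta$ is continuous on $\overline\Omega$, being an integral over $t$ of uniformly bounded smooth forms. In the essential case both vanish on $\partial\Omega$.

We will apply Stokes' theorem to such forms. Call a bounded form *traceable* if, for every face $\sigma$, its component tangential to $\sigma$ has a limit at almost every point of $\sigma$. Continuous forms and conforming piecewise smooth forms are traceable, and so are their sums and products. If $\eta$ and $d\eta$ are traceable, then $dI\eta=Id\eta$. To see this, apply Stokes' theorem to the inward regularization $G\eta$, let $s\to0$, and use dominated convergence.

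**Lemma 3.5** (Partition of unity). *There are continuous functions $\chi_z$, smooth on each background simplex, such that*
$$0\le\chi_z\le1,\qquad\sum_z\chi_z=1,\qquad|\nabla\chi_z|\lesssim h^{-1},\qquad\chi_z=0\ \text{ where }\lambda_z\le\tfrac18 .$$
*Moreover, $\operatorname{supp}\nabla\chi_z$ has distance at least $c_1h$ from all vertices of ordinary cells, where $c_1\gtrsim1$.*

*Proof.* At most $M\lesssim1$ vertices of ordinary cells satisfy $\lambda_z>0$. Divide $[\frac18,\frac14]$ into $M+1$ equal intervals. The interior of one of them contains no value of $\lambda_z$ at such a vertex. Let $g_z$ increase smoothly from $0$ to $1$ within the middle third of this interval.

At every point some $\lambda_z$ is at least $\frac14$, so $\sum_zg_z(\lambda_z)\ge1$. Set $\chi_z=g_z(\lambda_z)/\sum_{z'}g_{z'}(\lambda_{z'})$. At a point of $\operatorname{supp}\nabla\chi_z$, some $\lambda_{z'}$ differs by at least $1/(24(M+1))$ from all its values at vertices of ordinary cells. Since $\lambda_{z'}$ has Lipschitz constant $O(h^{-1})$, the distance bound follows. ∎

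Let $Z_*$ be the set of vertices $z$ for which $\Omega_z$ has distance less than $h$ from an exceptional cell. Let $\widetilde\Omega_z$ be the set of points of $\Omega$ within distance $2h$ of $\Omega_z$.

**Lemma 3.6** (Pointwise bound). *Let $\eta$ be a form with piecewise affine components on $\mathcal S_h$. If $z\notin Z_*$ and $x\in\operatorname{supp}\nabla\chi_z$, then*
$$|R\eta(x)|\lesssim h^{1-n/2}\|\eta\|_{L^2(\widetilde\Omega_z)}.$$

*Proof.* Only boundedly many simplices $S\in\mathcal S_h$ meet $B_x$. They lie in ordinary cells and in $\widetilde\Omega_z$. By affine invariance, $\|\eta\|_{L^\infty(S)}\lesssim|S|^{-1/2}\|\eta\|_{L^2(S)}$ whatever the shape of $S$. In view of (3.8), it suffices to prove
$$\int_S|x-x'|^{1-n}dx'\lesssim h^{1-n/2}|S|^{1/2}.\tag{3.9}$$

For a planar set $D$, comparison with a disc gives $\int_D|x-x'|^{-1}dx'\le2\sqrt{\pi|D|}$. This settles $n=2$.

Let $n=3$. If $\operatorname{dist}(x,S)\ge c_1h/2$, the integral is $O(h^{-2}|S|)$, which suffices since $|S|\le h^3$. Otherwise $S$ has an edge of length at least $c_1h/2$, because its vertices have distance at least $c_1h$ from $x$. Let $D$ be the orthogonal projection of $S$ along that edge. Then $|D|\le6|S|/(c_1h)$. Integrate first along the edge direction, using $\int_{\mathbb R}(t^2+\rho^2)^{-1}dt=\pi/\rho$, and then over $D$. The integral is at most $2\pi\sqrt{\pi|D|}$, which proves (3.9). ∎

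For $n=3$, (3.9) is false for a tiny simplex next to $x$. This is why the partition of unity must be constant near the vertices.

### 3.5. The main result

Let $V_z\subset V^k$ consist of the cochains that vanish on every face on which $\lambda_z\equiv0$. These are the vertex patches of Arnold, Falk and Winther [2], taken with respect to the background mesh. Put $V_*=\sum_{z\in Z_*}V_z$. A cell lies in at most $n+1$ of the sets $\Omega_z$, so
$$a(u,u)\le(n+2)\Big(a(v_*,v_*)+\sum_{z\notin Z_*}a(v_z,v_z)\Big)\quad\text{for }u=v_*+\sum_{z\notin Z_*}v_z,\tag{3.10}$$
where $v_z\in V_z$ and $v_*\in V_*$.

The transfer operator is $\pi=II_0:W^j\to V^j$. On each background simplex, a form $\Psi_0\in W^j$ satisfies
$$dI_0\Psi_0=d\Psi_0,\qquad|\Psi_0-I_0\Psi_0|\lesssim h|\nabla\Psi_0|.\tag{3.11}$$
Hence (3.6) and an inverse inequality give, for $\Psi_0\in W^k$ and $\Phi_0\in W^{k-1}$,
$$a(\pi\Psi_0,\pi\Psi_0)\lesssim\|\nabla\Psi_0\|^2+\tau\|\Psi_0\|^2,\qquad a(d\pi\Phi_0,d\pi\Phi_0)\lesssim\tau\|\Phi_0\|_1^2.\tag{3.12}$$

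**Theorem 3.7** (Regular decomposition on cut meshes). *Every $v\in V^k$ can be written as*
$$v=v_*+\sum_{z\notin Z_*}v_z+\pi\Psi_0+d\pi\Phi_0,$$
*with $v_*\in V_*$, $v_z\in V_z$, $\Psi_0\in W^k$, $\Phi_0\in W^{k-1}$ and*
$$a(v_*,v_*)+\sum_{z\notin Z_*}a(v_z,v_z)+\|\nabla\Psi_0\|^2+\tau\|\Psi_0\|^2+\tau\|\Phi_0\|_1^2\lesssim a(v,v).$$

*Proof.* **Step 1: continuous decomposition.** Let $\psi=\mathcal Ev$ and write $\psi=\Psi+d\Phi$ by Lemma 2.1. With all norms taken over $\widetilde\Omega_z$, put
$$M_z=h^{-n/2}\big(\|\psi\|+\|\Psi\|+\|\Phi\|_1\big),\qquad M_z'=h^{-n/2}\big(\|d\psi\|+\|\Psi\|_1\big).$$
The sets $\widetilde\Omega_z$ have bounded overlap. Lemma 2.1, (3.5) and $\tau\ge1$ give
$$h^n\sum_z\big(\tau M_z^2+M_z'^{\,2}\big)\lesssim a(v,v).\tag{3.13}$$

**Step 2: nodal components.** Let $\Psi_0$ and $\Phi_0$ be the nodal interpolants of $G\Psi$ and $G\Phi$ on $\mathcal T_0$. Put $w_1=I_0\Psi_0$ and $w_2=I_0\Phi_0$. By (3.8) and (3.11), we have on $\Omega_z$
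$$\begin{aligned}|\Psi_0|+|w_1|+|\Phi_0|+|\nabla\Phi_0|+|dw_2|+h^{-1}|G\Phi-w_2|&\lesssim M_z,\\|\nabla\Psi_0|+|dw_1|+h^{-1}|G\Psi-w_1|&\lesssim M_z'.\end{aligned}\tag{3.14}$$
With (3.13), this gives the required bounds for $\Psi_0$ and $\Phi_0$.

**Step 3: local components.** Define
$$\alpha=Rd\psi+G\Psi-w_1,\qquad\beta=R\psi+G\Phi-w_2 .$$
By (3.7),
$$\alpha+d\beta=\psi-w_1-dw_2,\qquad d\alpha=d\psi-dw_1.\tag{3.15}$$
The forms $\alpha$ and $\beta$ are traceable, and by (3.15) so are $d\alpha$ and $d\beta$. For every vertex $z$, set
$$v_z=I(\chi_z\alpha)+dI(\chi_z\beta).$$
The function $\chi_z$ vanishes near each face on which $\lambda_z\equiv0$. In the essential case, $\alpha$ and $\beta$ have zero boundary trace. Hence $v_z\in V_z$. Summing over $z$ and using $I\psi=v$, we find
$$\sum_zv_z=v-\pi\Psi_0-d\pi\Phi_0 .$$
We set $v_*=\sum_{z\in Z_*}v_z$.

**Step 4: stability.** By the product rule and (3.15),
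$$\begin{aligned}v_z&=I(\chi_z\psi)+I\big(d\chi_z\wedge\beta-\chi_z(w_1+dw_2)\big),\\dv_z&=I(\chi_zd\psi)+I\big(d\chi_z\wedge\alpha-\chi_zdw_1\big).\end{aligned}$$
Let $z\notin Z_*$ and $K\subset\Omega_z$. Then $K$ is ordinary. By Lemma 3.6 and (3.14),
$$|\beta|\lesssim hM_z,\qquad|\alpha|\lesssim hM_z'\qquad\text{on }\operatorname{supp}\nabla\chi_z .$$

The trace of $\psi$ on each $k$-face is constant, so $|I(\chi_z\psi)_\sigma|\le|v_\sigma|$. The same holds for $d\psi$ and $dv$. Together with (3.4) and (3.14), this gives
$$[\![v_z]\!]_K\lesssim[\![v]\!]_K+|K|^{1/2}M_z,\qquad[\![dv_z]\!]_K\lesssim[\![dv]\!]_K+|K|^{1/2}M_z'.$$
By Lemma 3.4 and $\tau h^2\le1$,
$$a(v_z,v_z)\lesssim\sum_{K\subset\Omega_z}\big(\tau\|v\|_{h,K}^2+\|dv\|_{h,K}^2\big)+h^n\big(\tau M_z^2+M_z'^{\,2}\big).$$
Sum over $z\notin Z_*$ and use (3.13). Finally, $v_*$ is $v$ minus the other components. Its energy is bounded by the triangle inequality, (3.10) and (3.12). ∎

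## 4. Auxiliary space preconditioning

### 4.1. The preconditioner

Let $A_z$ and $A_*$ be the restrictions of $A$ to $V_z$ and $V_*$. Let $A_1$ and $A_2$ be the operators on $W^k$ and $W^{k-1}$ associated with $\|\nabla\Psi_0\|^2+\tau\|\Psi_0\|^2$ and $\|\Phi_0\|_1^2$. They are componentwise scalar elliptic operators on the background mesh. Omitting inclusions, define
$$B=\sum_{z\notin Z_*}A_z^{-1}+A_*^{-1}+\pi A_1^{-1}\pi^*+\tau^{-1}d\pi A_2^{-1}\pi^*d^*.\tag{4.1}$$
The term $A_*^{-1}$ is absent if no simplex is cut more than once.

**Theorem 4.1.** *For the edge problem with (V), and for the facet problem with (V) or (T),*
$$\kappa(BA)\le C .$$
*The constant depends only on $\Omega$ and $c_0$. It is independent of $h$, of $\tau\in[1,h^{-2}]$, and of the number and values of the functions $\varphi_1,\dots,\varphi_L$.*

*Proof.* The value $\langle B^{-1}v,v\rangle$ is the minimum, over all decompositions of $v$ as in Theorem 3.7, of the sum of the energies of the components [15, 18]. Theorem 3.7 bounds it above by $Ca(v,v)$. The estimates (3.10) and (3.12) bound it below by $a(v,v)/C$. ∎

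The inverses $A_1^{-1}$ and $A_2^{-1}$ may be replaced by spectrally equivalent operators. One may also replace the last two terms of (4.1) by $IB_0I^*$, where $B_0$ is any uniform preconditioner for the Whitney problem on $\mathcal T_0$. This follows from (3.6), because the two nodal components in the proof add up to $I(w_1+dw_2)$. An existing Hiptmair–Xu code can therefore be used on the background mesh without change.

**Corollary 4.2** (Linear cost). *Let $\tau=1$, let $L$ be fixed, and let $\mathcal T_0$ arise from uniform refinement of a fixed mesh. Suppose that $O(h^{2-n})$ simplices are cut more than once. Then $A$ has a uniform preconditioner that can be set up and applied in $O(\dim V^k)$ arithmetic operations.*

The hypothesis always holds for one level set. It is also the count for fixed smooth interfaces that intersect transversally.

*Proof.* We have $\dim V^k\eqsim h^{-n}$. Each $V_z$ has bounded dimension, and $\pi$ is sparse. Replace the nodal solves by the BPX preconditioner, which is uniform and has linear cost [17]. Finally, $\dim V_*=O(h^{2-n})$. Even a dense Cholesky factorization of $A_*$ then costs only $O(h^{6-3n})=O(h^{-n})$ operations. ∎

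### 4.2. Darcy problem

Let $\mathcal A$ be the saddle point operator of the form
$$(u,v)_h-(p,\operatorname{div}v)-(q,\operatorname{div}u)$$
on $V^{n-1}\times V^n$. Pressures have zero mean in the essential case. Let $M_p$ be the pressure mass matrix.

**Corollary 4.3.** *Use (T), assume that all cells are ordinary, and let $B$ be given by (4.1) with $\tau=1$. Then the moduli of the eigenvalues of $\operatorname{diag}(B,M_p^{-1})\mathcal A$ are bounded above and below, independently of $h$ and of the cuts.*

*Proof.* By Theorem 4.1 and operator preconditioning [16], it suffices to verify Brezzi's conditions in the norms $a(v,v)^{1/2}$ and $\|q\|$. Only the inf-sup condition needs proof.

Let $\bar q$ be the mean of $q$ on each background simplex. Stability of the Raviart–Thomas element gives $w\in U^{n-1}$ with $\operatorname{div}w=\bar q$ and $\|w\|\lesssim\|q\|$.

In each cut simplex, let $K$ be the part of smaller volume and $F_b$ the facet between the two parts. Let $y$ have flux $\int_K(q-\bar q)$ out of $K$ through $F_b$, and zero flux through all other facets of the simplex. Then $\operatorname{div}y=q-\bar q$. The $L^1$ Poincaré inequality on convex sets [1], applied to the indicator function of $K$, gives $|K|\le h|F_b|$. On each of the two parts we therefore have
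$$[\![y]\!]^2\le\frac{h\,y_{F_b}^2}{|F_b|}\le h^2\|q-\bar q\|_{L^2(K)}^2 .$$
By Lemma 3.4 and (3.6), $v=Iw+y$ satisfies $\operatorname{div}v=q$ and $a(v,v)\lesssim\|q\|^2$. ∎

## 5. The aspect ratio test in three dimensions

The experiments in [7] cut a planar mesh by a line close to a mesh line, and use a diagonal smoother. We show that the robustness observed there does not extend to three dimensions.

Take $\Omega=(0,1)^3$, essential boundary conditions, $\tau=1$ and (V). Divide $\Omega$ into $J^3$ cubes, with $J$ even, and each cube into the six Kuhn tetrahedra. Cut this mesh by the plane $x_3=\frac12+\varepsilon/J$, where $0<\varepsilon\le\frac12$.

Let $D_j$ be the diagonal of the matrix of (2.4) on $V^j$. Let $\Pi_j$ interpolate nodal virtual vector fields on $\mathcal T_h$ that vanish on $\partial\Omega$ into $V^j$. The additive preconditioners of [7, 15] with diagonal smoothers have the form
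$$\begin{aligned}B_{\rm pt}&=D_1^{-1}+\Pi_1Y_1\Pi_1^*+dY_2d^*&&(k=1),\\B_{\rm pt}&=D_2^{-1}+\Pi_2Y_1\Pi_2^*+d\big(D_1^{-1}+\Pi_1Y_2\Pi_1^*\big)d^*&&(k=2),\end{aligned}$$
where $Y_1$ and $Y_2$ are the nodal solvers.

**Theorem 5.1.** *For $k=1,2$, every even $J$, and all symmetric positive semidefinite $Y_1,Y_2$,*
$$\kappa(B_{\rm pt}A)\gtrsim\varepsilon^{-1}.$$

*Proof.* The plane $x_3=\frac12$ is uncut. It is triangulated by squares with diagonals in the direction $e_1+e_2$. Orient the triangles $\Delta$ upward. Put $s_\Delta=1$ below the diagonal of each square and $s_\Delta=-1$ above it. Define the functionals
$$f_2(y)=\sum_\Delta s_\Delta y_\Delta,\qquad f_1(v)=f_2(dv)=2\sum_Ev_E .$$
The last sum runs over the interior edges of the plane, oriented along $e_1$, $e_2$ and $-e_1-e_2$.

Nodal virtual functions are affine on triangles. Each interior node of the plane belongs to three triangles of each sign, and its six oriented edge vectors sum to zero. Hence
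$$\Pi_2^*f_2=0,\qquad\Pi_1^*f_1=0,\qquad d^*f_2=f_1,\qquad d^*f_1=0 .$$

Above each $\Delta$ lies a cell of volume $\eqsim\varepsilon h^3$ whose lateral facets have area $\eqsim\varepsilon h^2$. By Lemma 3.4, the entries of $D_1$ at the edges $E$ are $\gtrsim(\varepsilon h)^{-1}$. The entries of $D_2$ at the triangles $\Delta$ are $\gtrsim(\varepsilon h^3)^{-1}$. Thus, for both values of $k$,
$$\langle f_k,B_{\rm pt}f_k\rangle\lesssim\varepsilon hJ^2 .$$

Let $w\in U^1$ have circulation one on these edges and zero on all other background edges. Put $v=Iw$. Then $f_1(v)=f_2(dv)\eqsim J^2$. By (3.6), both $v$ and $dv$ have energy $O(J^2/h)$. Therefore
$$\langle f_k,A^{-1}f_k\rangle\gtrsim hJ^2,$$
and $\lambda_{\min}(B_{\rm pt}A)\lesssim\varepsilon$. On the other hand, $\lambda_{\max}(B_{\rm pt}A)\ge\lambda_{\max}(D_k^{-1}A)\ge1$. ∎

On the same meshes, Theorem 4.1 gives $\kappa(BA)\lesssim1$. The functionals $f_k$ are invisible to the nodal spaces. Correcting them requires changing the unknowns on both sides of the thin layer together, which the vertex patches do.

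## 6. Conclusion

Edge and facet virtual elements on cut simplicial meshes can be preconditioned uniformly in the mesh size and the cuts, by local solves and nodal problems on the background mesh. For a single level set this requires no change to the discretization. In three dimensions, a diagonal smoother is not enough.

The results have the following limits. They concern the lowest order and a simplicial background mesh. On multiply cut simplices, the mass matrix is that of the lifting rather than (2.3). The trace stabilization is covered for facet elements only. Bounded positive coefficients can be included by norm equivalence, but the constant then depends on their contrast.
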